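\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ly}{\mathrm{Ly}}
\newcommand{\Mo}{\mathrm{Mo}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\att}{\mathrm{att}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cla}{\mathrm{cl}\,\mathfrak{a}^{+}}

\begin{document}

\title{A Short Proof of the Criterion for Equality of Lyapunov and Morse
Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a flow of automorphisms of a principal bundle with reductive group,
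over a compact base carrying an ergodic measure of full support. Alves and
San Martin gave three conditions which hold exactly when the Oseledets
decomposition of the flag bundles agrees with the finest Morse decomposition.
We give a short proof of their theorem. A single inequality for the angle
between two lines shows that the support of the attractor measure is the
image of a continuous section and is an attractor. The proof also shows that
the first condition and half of the third can be omitted.
\end{abstract}

\noindent\textit{AMS 2020 subject classification:} Primary: 37H15, 37B35.
Secondary: 37D30, 22E46.

\noindent\textit{Key words and phrases:} Oseledets decomposition, Morse
decomposition, Flag bundles, Attractor measures, Dominated splittings.

\section{Introduction}

Our aim is to give a short proof of the main theorem of Alves--San Martin
\cite{AS}, which tells when the Oseledets and Morse decompositions of a flag
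bundle are the same.

The setting is a flow $\phi_n$, $n\in\mathbb{Z}$, of automorphisms of a
principal bundle $Q\to X$ with reductive group $G$, together with an ergodic
measure $\nu$ whose support is the compact space $X$. Each flag bundle
$\E_\Theta=Q\times_G\F_\Theta$ then has two decompositions. The finest Morse
decomposition, described in \cite{BS} and \cite{PS}, is encoded by a set
$\Theta_\Mo$ of simple roots and a continuous section $\chi_\Mo$. The
Oseledets decomposition, described in \cite{MET}, is encoded by a set
$\Theta_\Ly$ and a measurable section $\chi_\Ly$.

By Theorem 10.1 of \cite{AS}, these data agree if and only if three
conditions hold. The first asks that $\chi_\Ly$ be bounded. The second asks
that every gap in the Lyapunov spectrum of $\nu$ be a gap for all ergodic
measures. The third concerns two compact invariant sets $\att(\nu)$ and
$\rep(\nu)$, the essential closures of the fast and of the slow Oseledets
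flags. It asks that the ergodic measures on $\att(\nu)$ be attractor measures
and that those on $\rep(\nu)$ be repeller measures.

The substance of the theorem is sufficiency. The argument of \cite{AS}, the
only one we know of, constructs both members of an attractor-repeller pair.
It computes the exponents of the derivative flow along the fibers, treats
periodic and nonperiodic orbits separately, linearizes the flow on open
Bruhat cells, and needs $\att(\nu)$ to be transversal to $\rep(\nu)$. We
replace these steps by the inequality
\begin{equation}\label{eqangle}
\sin\angle(gv,gv')\leq
\frac{\|{\wedge^2}g\|}{\|gv\|\,\|gv'\|}\,\sin\angle(v,v'),
\qquad \|v\|=\|v'\|=1,
\end{equation}
applied in a projective embedding of the flag manifold. The hypotheses make
the factor in (\ref{eqangle}) less than $1/2$ near $\att(\nu)$, for some
iterate of the flow. Since $v$ and $v'$ need not be close to each other,
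$\att(\nu)$ has one point in each fiber. It also attracts a neighborhood, and
the theorem follows. Neither boundedness nor $\rep(\nu)$ enters, so we obtain
a stronger statement than that of \cite{AS}.

The tools are not new. Attractor measures, and the plan of turning negative
exponents on $\att(\nu)$ into attraction, come from \cite{AS}. Inequality
(\ref{eqangle}) and the use of projective embeddings are standard for
products of random matrices (see Bougerol--Lacroix \cite{BL} and
Guivarc'h--Raugi \cite{GR}). We pass from ergodic measures to a uniform bound
by the Krylov--Bogolyubov argument, in the form used by Bochi--Gourmelon
\cite{BG}. This is a case of the semi-uniform ergodic theorem of Schreiber
\cite{Sc} and Sturman--Stark \cite{StSt}, which the latter authors applied to
the continuity of invariant graphs.

The paper is arranged as follows. Sections \ref{secflag} and \ref{secdec} fix
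notation and state the background results of \cite{MET}, \cite{BS}, \cite{PS}
and \cite{SS}, on which \cite{AS} relies as well. No result of \cite{AS}
itself is assumed. Section \ref{secmeas} treats attractor measures and
Section \ref{seclemma} contains the contraction argument. The three
conditions and their necessity are in Section \ref{seccond}, and the theorem
is stated and proved in Section \ref{secsuf}. Section \ref{secunique} shows,
by an example of Walters \cite{Wa}, that the third condition must include the
measures that project to $\nu$ itself. This corrects the application to
uniquely ergodic flows made in \cite{AS}.

For a linear flow on a vector bundle, the theorem decides whether the
Oseledets splitting extends to a dominated splitting. Criteria under other
hypotheses are given by Bochi--Pesin--Sarig \cite{BPS} and Backes \cite{Ba}.
The closest to our argument is the characterization of domination by a
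uniform gap of singular values in \cite{BG}. Step 2 in Section
\ref{seclemma} implies such a gap, but we do not need that characterization,
because (\ref{eqangle}) finishes the proof directly.

\section{Flag manifolds}\label{secflag}

Let $G$ be a reductive Lie group with noncompact semi-simple component. As in
\cite{MET}, reductive means of Harish-Chandra class, which includes
$\mathrm{Gl}(d,\mathbb{R})$ and the connected semi-simple groups with finite
center. The structure theory below can be found in Knapp \cite{Kn}.

Fix an Iwasawa decomposition $G=KAN$, $A=\exp\mathfrak{a}$. We write $\Pi^+$
for the positive roots, $\Sigma$ for the simple roots, $\mathfrak{a}^+$ for
the Weyl chamber, $\W$ for the Weyl group and $w_0$ for its longest element.
The polar decomposition is $G=K\exp(\cla)K$. For $\Theta\subset\Sigma$ let
$\langle\Theta\rangle$ be the set of roots spanned by $\Theta$, and put
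\[
\mathfrak{n}^\pm_\Theta=
\sum_{\beta\in\Pi^+\setminus\langle\Theta\rangle}\mathfrak{g}_{\pm\beta}.
\]
The parabolic subgroup $P_\Theta$ is the normalizer of
$\mathfrak{n}^+_\Theta$, and $\exp(\mathfrak{n}^-_\Theta)P_\Theta$ is dense
in $G$. The flag manifold $\F_\Theta=G/P_\Theta$ has origin $b_\Theta$. Its
dual is $\F_{\Theta^*}$, where $\Theta^*=-w_0\Theta$.

Given $H\in\cla$, let $\Theta_H=\{\alpha\in\Sigma:\alpha(H)=0\}$ and let
$Z_H$ be the centralizer of $H$ in $G$. For a simple root $\alpha$, the set
$\exp\mathfrak{g}_{-\alpha}$ lies in $Z_H$ if $\alpha\in\Theta_H$, and lies
in $P_\Theta$ only if $\alpha\in\Theta$. Hence
\begin{equation}\label{eqpoint}
Z_Hb_\Theta=\{b_\Theta\}\quad\Longrightarrow\quad\Theta_H\subset\Theta .
\end{equation}
When $\Theta=\Theta_H$, the map
$\Ad(g)H\mapsto(gb_\Theta,gw_0b_{\Theta^*})$ identifies the adjoint orbit of
$H$ with the open orbit in $\F_\Theta\times\F_{\Theta^*}$, whose elements are
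called transversal pairs.

The next lemma is standard. Its model is the Pl\"ucker embedding of the
Grassmannian of $k$-planes, where $G=\mathrm{Gl}(d,\mathbb{R})$ and
$V=\wedge^k\mathbb{R}^d$. In that case $\varpi(H)=a_1+\cdots+a_k$ and
$\gamma(H)=a_k-a_{k+1}$ for $H=\mathrm{diag}(a_1,\ldots,a_d)$.

\begin{lemma}\label{lemrep}
Let $\Theta\neq\Sigma$ and put
$\gamma(H)=\min\{\alpha(H):\alpha\in\Sigma\setminus\Theta\}$. There are a
representation of $G$ on a Euclidean space $V$, with $K$ acting by
isometries, a unit vector $v_0\in V$ and a functional
$\varpi\in\mathfrak{a}^*$ such that:
\begin{enumerate}
\item $gb_\Theta\mapsto[gv_0]$ embeds $\F_\Theta$ in the projective space
$\mathbb{P}V$;
\item $\|gv_0\|=e^{\varpi(H)}$ if $g\in K(\exp H)N$ with $H\in\mathfrak{a}$;
\item $\|{\wedge^2}g\|\leq e^{2\varpi(H)-\gamma(H)}$ on $\wedge^2V$ if
$g\in K(\exp H)K$ with $H\in\cla$.
\end{enumerate}
\end{lemma}

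\begin{proof}
Give $\mathfrak{g}$ an inner product for which $\Ad(K)$ is orthogonal and
$\mathrm{ad}(\mathfrak{a})$ is symmetric. Let $l=\dim\mathfrak{n}^+_\Theta$,
let $v_0\in\wedge^l\mathfrak{g}$ be a unit vector spanning
$\wedge^l\mathfrak{n}^+_\Theta$, and let $V$ be the span of $Gv_0$. The
stabilizer of $[v_0]$ is $P_\Theta$, which gives (1). The group $N$ acts
unipotently, so it fixes $v_0$, while $\mathfrak{a}$ acts on $v_0$ by a
functional $\varpi$. This gives (2).

By the density of $\exp(\mathfrak{n}^-_\Theta)P_\Theta$, the space $V$ is
spanned by $v_0$ and the vectors $Y_1\cdots Y_kv_0$, where $k\geq1$,
$Y_i\in\mathfrak{g}_{-\beta_i}$ and
$\beta_i\in\Pi^+\setminus\langle\Theta\rangle$. Such a vector has weight
$\varpi-\sum\beta_i$. If $H\in\cla$ then $\beta_i(H)\geq\gamma(H)\geq0$. So
the symmetric operator $H$ on $V$ has largest eigenvalue $\varpi(H)$, and the
next one, counting multiplicities, is at most $\varpi(H)-\gamma(H)$. This
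gives (3).
\end{proof}

\section{Lyapunov and Morse decompositions}\label{secdec}

Throughout, $Q\to X$ is a continuous principal $G$-bundle over a compact
metric space and $\phi_n$, $n\in\mathbb{Z}$, is a continuous flow of
automorphisms of $Q$. The induced flows on $X$ and on associated bundles are
also written $\phi_n$. Measures are Borel probability measures, and ergodic
measures are understood to be invariant. We fix an ergodic measure $\nu$ on
$X$ with $\mathrm{supp}\,\nu=X$.

Put $\E_\Theta=Q\times_G\F_\Theta$ and $\E=\E_\emptyset$. Projections to $X$
are denoted by $\pi$, and $\pi_\Theta:\E\to\E_\Theta$ is the canonical map.
Fix a $K$-reduction $R\subset Q$. For $\zeta\in\E$ above $x$, write
$\zeta=r\cdot b_\emptyset$ and $\phi_n(r)=r'\cdot g$ with $r,r'\in R$ and
$g\in G$. The vectors $\sa(n,\zeta)\in\mathfrak{a}$ and $\sa^+(n,x)\in\cla$
are defined by
\begin{equation}\label{eqcocycle}
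g\in K\exp(\sa(n,\zeta))N,\qquad g\in K\exp(\sa^+(n,x))K .
\end{equation}
The map $\sa$ is a continuous additive cocycle over $\E$. Its forward and
backward Lyapunov exponents are
\[
\lambda^\pm(\zeta)=\lim_{n\to\pm\infty}\frac1n\,\sa(n,\zeta).
\]
We state the ergodic theorem for the flow and its inverse together.

\medskip
\noindent\textbf{Multiplicative Ergodic Theorem} (\cite{MET}): Let $\rho$ be
an ergodic measure on $X$. There is $H=H_\Ly(\rho)\in\cla$ such that, with
$\Theta=\Theta_\Ly(\rho):=\Theta_H$, the following holds above an invariant
set of full $\rho$-measure.
\begin{enumerate}
\item[(L1)] $\sa^+(n,x)/n\to H$ as $n\to+\infty$. The limits
$\lambda^\pm(\zeta)$ exist for every $\zeta$ and belong to $\W H$.
\item[(L2)] There are transversal invariant measurable sections $\xi_\rho$ of
$\E_\Theta$ and $\xi^*_\rho$ of $\E_{\Theta^*}$ such that, for $\zeta$ above
$x$,
\[
\lambda^-(\zeta)=H\iff\pi_\Theta\zeta=\xi_\rho(x),\qquad
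\lambda^+(\zeta)=w_0H\iff\pi_{\Theta^*}\zeta=\xi^*_\rho(x).
\]
\end{enumerate}
When $\rho=\nu$ we drop it from the notation. The Oseledets section is the
pair $\chi_\Ly=(\xi,\xi^*)$, regarded as a section of
$Q\times_G\Ad(G)H_\Ly$.

\medskip
Almost every forward orbit is dense in $X$, so the base flow is chain
transitive and the following results apply.

\medskip
\noindent\textbf{Morse decomposition and spectrum} (\cite{BS}, \cite{PS},
\cite{SS}): There are $H_\Mo\in\cla$ and a continuous invariant section
$\chi_\Mo$ of $Q\times_G\Ad(G)H_\Mo$ with the following properties, where
$\Theta_\Mo:=\Theta_{H_\Mo}$.
\begin{enumerate}
\item[(M1)] Each $\E_\Theta$ has a finest Morse decomposition, with
components $\M_\Theta(w)$, $w\in\W$. If $\chi_\Mo(x)=q\cdot H_\Mo$, $q\in Q$,
then the fiber of $\M_\Theta(w)$ above $x$ is $q\cdot Z_{H_\Mo}wb_\Theta$.
The only attractor component is $\M^+_\Theta=\M_\Theta(1)$ and the only
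repeller component is $\M^-_\Theta=\M_\Theta(w_0)$. (See \cite{PS}, Theorem
7.5.)
\item[(M2)] If $\zeta$ lies in a Morse component of $\E$ and
$\lambda^+(\zeta)\in\cla$, then this component is $\M^+=\M^+_\emptyset$, and
$\alpha(\lambda^+(\zeta))>0$ for all $\alpha\in\Sigma\setminus\Theta_\Mo$.
(See \cite{SS}, Corollary 7.4 and Section 8.)
\end{enumerate}
Write $\chi_\Mo$ as a pair $(\sigma,\sigma^*)$ of continuous sections of
$\E_{\Theta_\Mo}$ and $\E_{\Theta^*_\Mo}$. By (M1),
\[
\M^+_\Theta=\pi_\Theta(\M^+),\qquad \M^+_{\Theta_\Mo}=\sigma(X),\qquad
\M^-_{\Theta^*_\Mo}=\sigma^*(X).
\]

The Oseledets components are obtained from $\chi_\Ly$ by the same formula as
in (M1). The element $H_\Mo$ matters only through $\Theta_\Mo$, so when
$\Theta_\Ly=\Theta_\Mo$ we take $H_\Mo=H_\Ly$. The equality
$\chi_\Ly=\chi_\Mo$ then means that $(\xi,\xi^*)=(\sigma,\sigma^*)$ holds
$\nu$-almost everywhere.

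\section{Invariant measures on the flag bundles}\label{secmeas}

The following definition is taken from \cite{AS}. The proposition after it
reproves the part of Sections 5 and 6 of \cite{AS} that we need.

\begin{definition}
An ergodic measure $\mu$ on $\E$ is an attractor measure if
$\int\sa(1,\cdot)\,d\mu$ lies in $\cla$, and a repeller measure if this
integral lies in $-\cla$. The attractor and repeller measures on $\E_\Theta$
are the images of these under $\pi_\Theta$.
\end{definition}

\begin{proposition}\label{propmeas}
Let $\rho$ be an ergodic measure on $X$. Then some attractor measure on $\E$
projects to $\rho$. Every such measure $\mu$ satisfies:
\begin{enumerate}
\item $\lambda^+=H_\Ly(\rho)$ holds $\mu$-almost everywhere;
\item the image of $\mu$ in $\E_{\Theta_\Ly(\rho)}$ is $(\xi_\rho)_*\rho$;
\item $\mu(\M^+)=1$.
\end{enumerate}
Moreover $\Theta_\Ly(\rho)\subset\Theta_\Mo$.
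\end{proposition}

\begin{proof}
Let $\mu$ be any ergodic measure on $\E$ above $\rho$. Birkhoff's theorem
gives $\lambda^+=\lambda^-=\int\sa(1,\cdot)\,d\mu$ almost everywhere. By
(L1) this vector lies in $\W H_\Ly(\rho)$, an orbit that meets $\cla$ only at
$H_\Ly(\rho)$. So $\mu$ is an attractor measure if and only if (1) holds, and
by (L2) this is equivalent to (2).

For existence, lift the ergodic measure $(\xi_\rho)_*\rho$ to any measure on
the compact space $\E$, take an accumulation point of its time averages, and
pass to a typical ergodic component. The result satisfies (2).

Finally, $\mu$-almost every point is recurrent and so lies in a Morse
component. Thus (1) and (M2) give both (3) and
$\Theta_\Ly(\rho)\subset\Theta_\Mo$.
\end{proof}

Reversing time replaces $\Theta_\Ly(\rho)$ and $\Theta_\Mo$ by their duals.
It exchanges $\xi_\rho$ with $\xi^*_\rho$, $\sigma$ with $\sigma^*$, and
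$\M^+$ with $\M^-$. It also exchanges attractor and repeller measures, since
$\sa(-1,\zeta)=-\sa(1,\phi_{-1}\zeta)$.

Hence $\xi_*\nu$ is the only attractor measure on $\E_{\Theta_\Ly}$ above
$\nu$, and $(\xi^*)_*\nu$ is the only repeller measure on $\E_{\Theta^*_\Ly}$
above $\nu$. Denote their supports by $\att(\nu)$ and $\rep(\nu)$. These are
compact invariant sets that project onto $\mathrm{supp}\,\nu=X$, and
\begin{equation}\label{eqincl}
\att(\nu)\subset\M^+_{\Theta_\Ly},\qquad
\rep(\nu)\subset\M^-_{\Theta^*_\Ly}.
\end{equation}

\section{Main lemma}\label{seclemma}

Recall that a compact invariant set is an attractor if it is the
$\omega$-limit set of one of its neighborhoods.

\begin{lemma}\label{lemmain}
Let $\Theta\neq\Sigma$ and let $\A\subset\E_\Theta$ be a compact invariant
set with $\pi(\A)=X$. Assume that
\begin{enumerate}
\item[(a)] $\Theta_\Ly(\rho)\subset\Theta$ for every ergodic measure $\rho$
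on $X$;
\item[(b)] every ergodic measure supported in $\A$ is an attractor measure.
\end{enumerate}
Then $\A$ is the image of a continuous section and is an attractor.
\end{lemma}

\begin{proof}
Take $V$ from Lemma \ref{lemrep}. The vector bundle $\mathcal{V}=Q\times_GV$
carries a linear flow $\phi_n$, and a metric for which the elements of $R$
are isometries from $V$ onto the fibers. We regard $\E_\Theta$ as an
invariant subset of $\mathbb{P}\mathcal{V}$. For points $z=[v]$ and $z'=[v']$
of $\E_\Theta$ given by unit vectors $v,v'\in\mathcal{V}_x$, put
\[
d(z,z')=\|v\wedge v'\|,\qquad
c_n(z)=\frac{\|{\wedge^2}(\phi_n|_{\mathcal{V}_x})\|}{\|\phi_nv\|^2}.
\]
Both functions are continuous, and $d(z,z')=0$ exactly when $z=z'$.
Inequality (\ref{eqangle}) becomes
\begin{equation}\label{eqcontr}
d(\phi_nz,\phi_nz')=
\frac{\|\phi_nv\wedge\phi_nv'\|}{\|\phi_nv\|\,\|\phi_nv'\|}
\leq\sqrt{c_n(z)\,c_n(z')}\;d(z,z').
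\end{equation}

\smallskip\noindent
\textit{Step 1: $\limsup_{n\to+\infty}\frac1n\log c_n<0$ almost everywhere,
for each ergodic measure on $\A$.}
By (b), the measure is the image of an attractor measure $\mu$ on $\E$. Let
$\rho=\pi_*\mu$. For $\zeta\in\E$ above $x$, Lemma \ref{lemrep} and
(\ref{eqcocycle}) give
\[
\log c_n(\pi_\Theta\zeta)\leq
2\varpi\bigl(\sa^+(n,x)-\sa(n,\zeta)\bigr)-\gamma\bigl(\sa^+(n,x)\bigr).
\]
For $\mu$-almost every $\zeta$, both $\sa^+(n,x)/n$ and $\sa(n,\zeta)/n$ tend
to $H_\Ly(\rho)$, by (L1) and Proposition \ref{propmeas}. So the right side
divided by $n$ tends to $-\gamma(H_\Ly(\rho))$, which is negative by (a).

\smallskip\noindent
\textit{Step 2: there is $m\geq1$ with $c_m<1/2$ on $\A$.}
Consider the induced flow on the compact space $Y$ of pairs $([v],[\eta])$,
where $[v]\in\A$ and $[\eta]\in\mathbb{P}(\wedge^2\mathcal{V})$ lie above the
same point of $X$. Define a continuous function on $Y$ by
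\[
f([v],[\eta])=\log\frac{\|(\wedge^2\phi_1)\eta\|}{\|\eta\|}
-2\log\frac{\|\phi_1v\|}{\|v\|}.
\]
Its Birkhoff sums $S_nf$ telescope, so
$\log c_n(z)=\max_\eta S_nf(z,[\eta])$. If no $m$ works, then for every $n$
there is $y_n\in Y$ with $S_nf(y_n)\geq-\log2$. Any accumulation point of the
measures $\frac1n\sum_{j=0}^{n-1}\delta_{\phi_jy_n}$ is invariant and gives
$f$ a nonnegative integral. The same is then true of some ergodic measure on
$Y$. The projection of that measure to $\A$ is ergodic, and by Birkhoff's
theorem $\liminf\frac1n\log c_n\geq0$ almost everywhere for it. This
contradicts Step 1.

\smallskip\noindent
\textit{Step 3: $\A$ is the image of a continuous section.}
Let $D$ be the maximum of $d(z,z')$ over pairs of points of $\A$ in a common
fiber. Since $\phi_m(\A)=\A$, inequality (\ref{eqcontr}) gives $D\leq D/2$,
so $D=0$. Thus $\pi:\A\to X$ is a continuous bijection of compact metric
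spaces. Its inverse $s$ is a continuous invariant section.

\smallskip\noindent
\textit{Step 4: $\A$ is an attractor.}
The sets $U_\varepsilon=\{z\in\E_\Theta:d(z,s(\pi z))\leq\varepsilon\}$ are
compact neighborhoods of $\A$ that decrease to $\A$ as $\varepsilon\to0$. For
all small $\varepsilon$ we therefore have $c_m<1/2$ on $U_\varepsilon$, and
(\ref{eqcontr}) gives $\phi_m(U_\varepsilon)\subset U_{\varepsilon/2}$. Hence
$\phi_{km+j}(U_\varepsilon)\subset\phi_j(U_{\varepsilon/2^k})$ for $k\geq0$
and $0\leq j<m$. The sets on the right decrease to $\A$ as $k\to\infty$, so
$\omega(U_\varepsilon)=\A$.
\end{proof}

\section{The three conditions}\label{seccond}

We now state the conditions of \cite{AS}, Section 9, and deduce each of them
from $\Theta_\Ly=\Theta_\Mo$.

\subsection{Boundedness}

Write $\chi_\Ly(x)=r\cdot f_\Ly(r)$ for $r\in R$ above $x$, so that $f_\Ly$
has values in $\Ad(G)H_\Ly\subset\mathfrak{g}$.
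\begin{itemize}
\item[(C1)] The map $f_\Ly$ is bounded above a set of full $\nu$-measure.
\end{itemize}
If $\Theta_\Ly=\Theta_\Mo$, then (\ref{eqincl}) says that
$\att(\nu)\subset\sigma(X)$ and $\rep(\nu)\subset\sigma^*(X)$. So
$\xi=\sigma$ and $\xi^*=\sigma^*$ almost everywhere, that is,
\begin{equation}\label{eqsections}
\Theta_\Ly=\Theta_\Mo\quad\Longrightarrow\quad\chi_\Ly=\chi_\Mo .
\end{equation}
Since $\chi_\Mo$ is continuous and $R$ is compact, (C1) follows.

\subsection{Refinement of the spectrum}

\begin{itemize}
\item[(C2)] Every ergodic measure $\rho$ on $X$ has
$\Theta_\Ly(\rho)\subset\Theta_\Ly$.
\end{itemize}
If $\Theta_\Ly=\Theta_\Mo$, this is the last assertion of Proposition
\ref{propmeas}.

\subsection{Attractor and repeller measures}

Condition (C3) consists of two halves.
\begin{itemize}
\item[(C3$^+$)] Every ergodic measure supported in $\att(\nu)$ is an
attractor measure.
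\item[(C3$^-$)] Every ergodic measure supported in $\rep(\nu)$ is a repeller
measure.
\end{itemize}
In \cite{AS}, Section 9.3, these measures are sorted by their projection
$\rho$, an arbitrary ergodic measure on $X$. The case $\rho=\nu$ is included,
and Section \ref{secunique} shows that it has to be.

Suppose $\Theta_\Ly=\Theta_\Mo$. Let $\theta$ be an ergodic measure on
$\att(\nu)\subset\sigma(X)$ and let $\rho=\pi_*\theta$. By Proposition
\ref{propmeas} there is an attractor measure above $\rho$ carried by
$\M^+_{\Theta_\Mo}=\sigma(X)$. But $\sigma_*\rho$ is the only measure on
$\sigma(X)$ that projects to $\rho$, so this attractor measure is $\theta$.
This proves (C3$^+$), and (C3$^-$) follows by reversing time.

\section{Sufficiency of the conditions}\label{secsuf}

The equivalence of (1) and (2) below is Theorem 10.1 of \cite{AS}.

\begin{theorem}\label{teomain}
Let $\nu$ be ergodic with $\mathrm{supp}\,\nu=X$. The following are
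equivalent.
\begin{enumerate}
\item $\Theta_\Ly=\Theta_\Mo$ and $\chi_\Ly=\chi_\Mo$.
\item Conditions {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\item Conditions {\rm(C2)} and {\rm(C3$^+$)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Section \ref{seccond} shows that (1) implies (2), and (2) contains (3).
Assume (3) and put $\Theta=\Theta_\Ly$. We have $\Theta\subset\Theta_\Mo$ by
Proposition \ref{propmeas}. In view of (\ref{eqsections}), it remains to show
that $\Theta_\Mo\subset\Theta$, and we may suppose $\Theta\neq\Sigma$.

By Lemma \ref{lemmain}, the set $\att(\nu)$ is an attractor with one point in
each fiber. An attractor and its complementary repeller form a Morse
decomposition (see Conley \cite{Co}). So each component of the finest Morse
decomposition is either contained in $\att(\nu)$ or disjoint from it. By
(\ref{eqincl}) the component $\M^+_\Theta$ contains $\att(\nu)$, and
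therefore equals it. Now (M1) shows that $Z_{H_\Mo}b_\Theta$ is a single
point, and (\ref{eqpoint}) gives $\Theta_\Mo\subset\Theta$.
\end{proof}

\noindent\textbf{Remark:} By reversing time, (C3$^-$) can replace (C3$^+$) in
(3). Condition (C2) cannot be dropped. Take the shift on two symbols with a
Bernoulli measure of full support, and the cocycle
$\mathrm{diag}(e^h,e^{-h})$, where $h\geq0$ is continuous and vanishes
exactly at one fixed point $p$. Then $\Theta_\Ly=\emptyset$,
$\att(\nu)=X\times\{[e_1]\}$ and (C3$^+$) holds, but
$\Theta_\Ly(\delta_p)=\Sigma$.

\section{Uniquely ergodic base flows}\label{secunique}

If $\nu$ is the only invariant measure on $X$, then (C2) is automatic and
$\xi_*\nu$ is the only attractor measure on $\E_{\Theta_\Ly}$. Theorem
\ref{teomain} then takes the following form.

\begin{corollary}
Suppose that the base flow is uniquely ergodic, with
$\mathrm{supp}\,\nu=X$. Then $\Theta_\Ly=\Theta_\Mo$ if and only if the flow
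on $\att(\nu)$ is uniquely ergodic.
\end{corollary}

Sections 9.4 and 11 of \cite{AS} treat the third condition as if it concerned
only measures $\rho\neq\nu$. Accordingly, Theorem 11.2 there asserts that
(C1) alone gives $\Theta_\Ly=\Theta_\Mo$ over a uniquely ergodic base. The
cocycles of Walters \cite{Wa} show that this fails. We follow the
presentation of Bochi \cite{Bo}, Section 2, with a sign inserted to make the
determinant $1$.

\medskip
\noindent\textbf{Example:} By Veech \cite{Ve}, there is a uniquely ergodic
homeomorphism $T$ of a compact metric space $X$ whose square is minimal but
not uniquely ergodic. Let $\nu$ be the $T$-invariant measure, let
$\nu_0\neq\nu$ be ergodic for $T^2$, and put $\nu_1=T_*\nu_0$. Then
$\nu=(\nu_0+\nu_1)/2$, so $\nu_0\neq\nu_1$, and both have full support.
Choose a continuous function $u$ with
$\int u\,d\nu_0-\int u\,d\nu_1=2$, and consider the flow on
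$X\times\mathrm{Sl}(2,\mathbb{R})$ generated over $T$ by
\[
g(x)=\begin{pmatrix}0&-e^{-u(x)}\\ e^{u(x)}&0\end{pmatrix}.
\]
We have $g(Tx)g(x)=-\mathrm{diag}(e^{h(x)},e^{-h(x)})$, where $h=u-u\circ T$
has integral $2$ for $\nu_0$ and $-2$ for $\nu_1$. By Birkhoff's theorem for
$T^2$, $H_\Ly=\mathrm{diag}(1,-1)$. The pair $(\xi,\xi^*)$ equals
$([e_1],[e_2])$ at $\nu_0$-almost every point and $([e_2],[e_1])$ at
$\nu_1$-almost every point. Thus $\chi_\Ly$ takes only the values
$\pm H_\Ly$, so (C1) holds, and (C2) is automatic. However
\[
\att(\nu)=\rep(\nu)=X\times\{[e_1],[e_2]\}
\]
is not contained in the image of a section. By (\ref{eqincl}),
$\Theta_\Ly\neq\Theta_\Mo$.

\medskip
The example also shows that boundedness alone does not make $\att(\nu)$
transversal to $\rep(\nu)$, as is argued in the proof of Proposition 10.3 of
\cite{AS}. Under all three conditions this transversality does hold, since by
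Theorem \ref{teomain} the two sets lie in $\sigma(X)$ and $\sigma^*(X)$.

\end{document}
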